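# A short proof of the Hilbert–Schinzel specialization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodin, Dèbes, König and Najib proved a version of Hilbert's irreducibility theorem in which irreducibility is preserved over a ring, not only over its fraction field. We give a short, self-contained proof of their theorem in full. It also gives the later extension to Krull domains by Behajaina, Dèbes and König. The main observation is that a fixed divisor in several parameters is a common divisor of the values of an infinite set of polynomials in one parameter.

## 1. Introduction

### The theorem

Let $Z$ be an integral domain with fraction field $Q$. A subset of $Z$ is *coprime* if no nonzero non-unit divides all its elements. A nonzero polynomial over $Z$ is *primitive* if its coefficients are coprime.

Let $\mathbf t=(t_1,\dots,t_k)$ and $\mathbf y=(y_1,\dots,y_n)$, with $n\ge1$. A *fixed divisor* of $P\in Z[\mathbf t,\mathbf y]$ is a nonzero non-unit of $Z$ that divides $P(\mathbf m,\mathbf y)$ for every $\mathbf m\in Z^k$.

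We consider two classes of rings.

* $Z$ is a *near UFD* if every nonzero non-unit has at least one prime divisor, and only finitely many up to units. Every UFD is a near UFD.
* $Z$ is a *Krull domain* if its localizations at height-one primes $\mathfrak p$ are discrete valuation rings with intersection $Z$, and each nonzero element lies in only finitely many such $\mathfrak p$. Thus $d$ divides $x$ if and only if $v_{\mathfrak p}(d)\le v_{\mathfrak p}(x)$ for all $\mathfrak p$. Every Dedekind domain is a Krull domain.

From the definition of a *Hilbertian ring* [4, Definition 4.1] we need only the one-parameter case:

> **(H)** Let $t$ be one variable and $\mathbf x$ a nonempty tuple of variables. If $G_1,\dots,G_s\in Q[t,\mathbf x]$ are irreducible and of positive degree in $\mathbf x$, then for infinitely many $z\in Z$ all the $G_i(z,\mathbf x)$ are irreducible in $Q[\mathbf x]$.

In particular, (H) forces $Z$ to be infinite.

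**Theorem 1.** *Let $Z$ be a near UFD or a Krull domain, and assume* (H). *Let $P_1,\dots,P_s\in Z[\mathbf t,\mathbf y]$ be irreducible in $Q[\mathbf t,\mathbf y]$ and of positive degree in $\mathbf y$. Suppose that $P=P_1\cdots P_s$ has no fixed divisor. Then the set*
$$S=\{\mathbf m\in Z^k:\ \text{each }P_i(\mathbf m,\mathbf y)\text{ is irreducible in }Q[\mathbf y]\text{, and }P(\mathbf m,\mathbf y)\text{ is primitive}\}$$
*is Zariski-dense.*

Factors of a primitive polynomial are primitive. So for $\mathbf m\in S$, each $P_i(\mathbf m,\mathbf y)$ is primitive and is irreducible in $Z[\mathbf y]$.

### Previous results

Schinzel [8] proved that coprime polynomials over $\mathbb Z$ with no fixed divisor take coprime values. The main theorem of Bodin, Dèbes, König and Najib [4, Theorem 1.6] gives a Zariski-dense set of irreducible and primitive specializations in two cases: over Hilbertian near UFDs for all $k$, and over Hilbertian Dedekind domains for $k=1$. Theorem 1 contains both cases.

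Behajaina, Dèbes and König [1] extended the result to Hilbertian Krull domains for all $k$. They call a ring satisfying the conclusion of Theorem 1 *integrally Hilbertian*. Their proof, which also covers near UFDs, passes through two structural conditions and a strengthening of the coprime-values property:
$$\text{Krull}\ \Rightarrow\ \text{(NVA) and (SF)}\ \Rightarrow\ \text{locally Schinzel}\ \Rightarrow\ \text{integrally Hilbertian}.$$

A second approach uses the Ekedahl–Poonen density formula. It gives the stronger conclusion of positive density, for fewer rings: for $\mathbb Z$ (Bodin and Dèbes [3]) and for rings of integers of global fields (Behajaina, Dèbes and Widmer [2]).

### What is new

The statement of Theorem 1 is due to [4] and [1]; our contribution is the proof. We keep the outline of [4], which specializes one parameter at a time and applies (H) along an arithmetic progression. The work lies in finding that progression, and we simplify it in two ways.

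1. **Several parameters reduce formally to one.** We substitute *all* values for $t_2,\dots,t_k$ and collect the resulting coefficients in one set $F\subset Z[t_1]$. Setting $t_1=m$ leaves no fixed divisor exactly when $F(m)$ is coprime. Hence no stronger several-variable property has to be proved. In particular, we need neither a bound on the norms of fixed primes nor the finiteness of the set of primes of bounded norm [4, Lemmas 3.1(a) and 3.9].

2. **One formula solves the one-parameter problem.** The solution is a sum $\sum\pi_i z_i$ whose terms are chosen independently. This replaces the refined Chinese remainder theorem of [4, Lemma 3.8]. There is no approximation theorem and no induction on the primes. We do not distinguish maximal from non-maximal primes, or finite from infinite residue rings.

The first reduction uses no arithmetic property of $Z$. As a by-product, it yields a one-variable criterion for a Noetherian Hilbertian domain to be integrally Hilbertian (Corollary 5).

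Two elementary devices are borrowed, and both are proved below. Lemma 2 adapts the degree-lowering argument used to localize integer-valued polynomials; see Cahen and Chabert [6, §I.2]. Step 1 of Proposition 3 is the periodicity argument of Frenkel and Pelikán [7], also used in [4].

Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. Coprime values in one variable

For $F\subset Z[t]$ and $m\in Z$, write $F(m)=\{f(m):f\in F\}$ and $F(Z)=\bigcup_{m\in Z}F(m)$.

**Lemma 2.** *Let $\mathfrak q$ be an ideal of $Z$, let $\pi\in Z$ be a non-zero-divisor modulo $\mathfrak q$, and let $f\in Z[t]$. If $f(\pi Z)\subset\mathfrak q$, then $f(Z)\subset\mathfrak q$.*

*Proof.* Induct on the degree $N$ of $f$; the claim is clear for constants. The polynomial $g(t)=\pi^Nf(t)-f(\pi t)$ has smaller degree and maps $\pi Z$ into $\mathfrak q$. Hence $g(Z)\subset\mathfrak q$. For $z\in Z$ we get $\pi^Nf(z)=g(z)+f(\pi z)\in\mathfrak q$, so $f(z)\in\mathfrak q$. ∎

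**Proposition 3.** *Let $Z$ be a near UFD or a Krull domain. Let $F\subset Z[t]$ be a set, possibly infinite, with no common root in an algebraic closure $\overline Q$. If $F(Z)$ is coprime, then there are $a,\delta\in Z$ with $\delta\neq0$ such that $F(m)$ is coprime for all $m\in a+\delta Z$.*

*Proof.* **Step 1.** The set $F$ generates the unit ideal of $Q[t]$. Clearing denominators, we find a nonzero $\delta\in Z$ in the ideal of $Z[t]$ generated by $F$. So for every $m\in Z$, each common divisor $d$ of $F(m)$ divides $\delta$.

If $m\equiv a\pmod\delta$, then $m\equiv a\pmod d$, so $d$ is also a common divisor of $F(a)$. It therefore suffices to find one $a$ with $F(a)$ coprime.

**Step 2.** There are primary ideals $\mathfrak q_1,\dots,\mathfrak q_r$ ($r\ge0$), with pairwise incomparable radicals $\mathfrak p_1,\dots,\mathfrak p_r$, such that

$$\text{no }\mathfrak q_i\text{ contains }F(Z),\text{ and every non-unit divisor of }\delta\text{ lies in some }\mathfrak q_i.\tag{$*$}$$

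In a near UFD, take the distinct ideals generated by the prime divisors of $\delta$.

In a Krull domain, let $\mathfrak p_1,\dots,\mathfrak p_r$ be the height-one primes containing $\delta$, and put
$$e_i=\min_{x\in F(Z)}v_{\mathfrak p_i}(x),\qquad \mathfrak q_i=\{x\in Z: v_{\mathfrak p_i}(x)>e_i\}.$$
Each $e_i$ is finite, since $F$ has no common root. The ideal $\mathfrak q_i$ is $\mathfrak p_i$-primary and does not contain $F(Z)$. Suppose a divisor $d$ of $\delta$ lies in no $\mathfrak q_i$. Then $d$ has valuation at most $e_i$ at each $\mathfrak p_i$, and valuation $0$ at all other height-one primes. So $d$ divides every element of $F(Z)$ and is a unit. This proves $(*)$.

**Step 3.** The prime $\mathfrak p_i$ contains no $\mathfrak q_j$ with $j\ne i$, so we can choose
$$\pi_i\in\Big(\prod_{j\ne i}\mathfrak q_j\Big)\setminus\mathfrak p_i .$$
As $\mathfrak q_i$ is primary, $\pi_i$ is a non-zero-divisor modulo $\mathfrak q_i$. Since $F(Z)\not\subset\mathfrak q_i$, Lemma 2 gives $z_i\in Z$ with $F(\pi_iz_i)\not\subset\mathfrak q_i$. Put
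$$a=\pi_1z_1+\dots+\pi_rz_r .$$
For each $i$ we have $a\equiv\pi_iz_i\pmod{\mathfrak q_i}$, so $F(a)\not\subset\mathfrak q_i$. A common divisor of $F(a)$ therefore lies in no $\mathfrak q_i$. It divides $\delta$ by Step 1, so it is a unit by $(*)$. ∎

## 3. Proof of Theorem 1

Induct on $k$. For $k=0$, the set $Z^0$ is a single point and the conclusion is the hypothesis.

Let $k\ge1$ and $\mathbf t'=(t_2,\dots,t_k)$. Regarding each $P(t_1,\mathbf u,\mathbf y)$ as a polynomial in $\mathbf y$, define
$$F=\bigcup_{\mathbf u\in Z^{k-1}}\{\text{coefficients of }P(t_1,\mathbf u,\mathbf y)\}\ \subset\ Z[t_1].$$
The set $F(Z)$ is coprime because $P$ has no fixed divisor. Likewise, by definition, for every $m\in Z$,
$$F(m)\text{ is coprime}\iff P(m,\mathbf t',\mathbf y)\text{ has no fixed divisor with respect to }\mathbf t'.\tag{$**$}$$

Suppose $F$ had a common root $\theta\in\overline Q$. Then $P(\theta,\mathbf u,\mathbf y)=0$ for all $\mathbf u\in Z^{k-1}$. Since $Z$ is infinite, $P(\theta,\mathbf t',\mathbf y)=0$, and so $P_i(\theta,\mathbf t',\mathbf y)=0$ for some $i$. The minimal polynomial of $\theta$ in $Q[t_1]$ would then divide $P_i$. This is impossible, as $P_i$ is irreducible and involves $\mathbf y$.

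So Proposition 3 applies to $F$ and gives $a$ and $\delta\ne0$. The polynomials $P_i(a+\delta t_1,\mathbf t',\mathbf y)$ are irreducible over $Q$, because the substitution is invertible. Apply (H) to them with $\mathbf x=(\mathbf t',\mathbf y)$. We obtain infinitely many $m\in a+\delta Z$ such that the polynomials
$$P_1(m,\mathbf t',\mathbf y),\ \dots,\ P_s(m,\mathbf t',\mathbf y)$$
are irreducible in $Q[\mathbf t',\mathbf y]$. By $(**)$, their product has no fixed divisor.

Now let $R\in Q[\mathbf t]$ be nonzero. For all but finitely many $m$, the polynomial $R(m,\mathbf t')$ is nonzero and each $P_i(m,\mathbf t',\mathbf y)$ has positive degree in $\mathbf y$. Choose such an $m$ among those just obtained. The induction hypothesis gives $\mathbf u\in Z^{k-1}$ with $(m,\mathbf u)\in S$ and $R(m,\mathbf u)\neq0$. Hence $S$ is Zariski-dense. ∎

## 4. Consequences and an example

The other two theorems in the introduction of [4] follow at once. One of them, [4, Theorem 1.3], says that UFDs and Dedekind domains satisfy the *coprime Schinzel hypothesis*:

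> **(C)** Let $f_1,\dots,f_\ell\in Z[t]$ ($\ell\ge2$) be nonzero and coprime in $Q[t]$. If the set of all their values on $Z$ is coprime, then $f_1(a),\dots,f_\ell(a)$ are coprime for some $a\in Z$.

This is contained in the case of finite $F$ in Proposition 3. The other is the following.

**Corollary 4** ([4, Theorem 1.1]). *Let $Z$ be the ring of integers of a number field of class number $1$, or a polynomial ring in $r\ge1$ variables over a UFD. Let $P_1,\dots,P_s$ be irreducible in $Z[\mathbf t,\mathbf y]$ and of positive degree in $\mathbf y$, and suppose that their product has no fixed divisor. Then, for a Zariski-dense set of $\mathbf m\in Z^k$, all the $P_i(\mathbf m,\mathbf y)$ are irreducible in $Z[\mathbf y]$.*

*Proof.* As in [4], we use Hilbert's irreducibility theorem in the following form: a domain whose fraction field is a number field, or a rational function field in $r\geq1$ variables over a field, is a Hilbertian ring. This is a special case of [5, Theorem 4.6], and it gives (H). Since $Z$ is a UFD, Gauss's lemma shows that the $P_i$ are irreducible over $Q$. Apply Theorem 1. ∎

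Section 3 uses nothing about $Z$ except (H) and the conclusion of Proposition 3. This gives a criterion beyond Krull domains.

**Corollary 5.** *A Noetherian domain $Z$ satisfying* (H) *is integrally Hilbertian if and only if it satisfies* (C).

*Proof.* Assume (C), and let $F\subset Z[t]$ have no common root, with $F(Z)$ coprime. Since $Z[t]$ is Noetherian, the ideal generated by $F$ is generated by finitely many nonzero $f_1,\dots,f_\ell\in F$. Repeating one if necessary, we may assume $\ell\ge2$.

The $f_j$ have no common root. For each $z\in Z$, the values $f_j(z)$ generate the same ideal as $F(z)$. So (C) applies and gives $a$ with $F(a)$ coprime. Step 1 of Proposition 3, which is valid in any domain, extends $a$ to a progression $a+\delta Z$. Section 3 now applies unchanged.

Conversely, let $f_1,\dots,f_\ell$ be as in (C). Then $\sum_j f_j(t)y_j$ is irreducible over $Q$ and has no fixed divisor. Any primitive specialization of it gives the required $a$. ∎

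**Example.** Over $\mathbb Z$, let $P=t_1y+t_2^2-t_2$. The polynomial $P(m,t_2,y)$ is primitive for every $m$, but it has the fixed divisor $2$ when $m$ is even. So the ideal generated by the coefficients of $P$ in $\mathbb Z[t_1]$, which is the unit ideal, does not detect the obstruction. This is why [4] treats primes of small norm separately. Our set $F=\{t_1\}\cup\{u^2-u:u\in\mathbb Z\}$ generates the ideal $(t_1,2)$, and Proposition 3 with $\delta=2$ selects exactly the odd $m$.
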